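\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
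\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\car}{char}

\begin{document}

\title[Branching rules via the projective line]{Branching rules for depth-zero supercuspidal representations of $\Sl(2,F)$ in residual characteristic $2$, via the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Karaganis and Nevins that decomposes the depth-zero supercuspidal representations of $\Sl(2,F)$ under a maximal compact subgroup, for every local field $F$ of residual characteristic two. Each Mackey component of positive depth is realized as a space of functions on the projective line. Its decomposition is then read off from one congruence, and the irreducibility of the pieces from one unipotent matrix.
\end{abstract}

\maketitle

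\section{Introduction}

Let $F$ be a local nonarchimedean field with ring of integers $\RR$, maximal ideal $\PP$ and residual characteristic $p$. The branching rules of a representation of $G'=\Sl(2,F)$ describe its restriction to $\K'=\Sl(2,\RR)$. For odd $p$ they were found by Nevins \cite{Nev05,Nev13}, in terms of representations of $\K'$ constructed by Shalika \cite{Sha}. The corresponding problem for $\Gl(2,F)$ was treated by Casselman \cite{Cas} and Hansen \cite{Han}.

For $p=2$, Karaganis and Nevins \cite{KN} settled the case of depth-zero supercuspidal representations. These come in two families $\pi_0(\sigma)$ and $\pi_1(\sigma)$, induced from the two classes of maximal compact subgroups, where $\sigma$ is an irreducible cuspidal representation of $\Sl(2,\RR/\PP)$. The answer involves the finite groups
$$
\cS_k=\RR^\times/(\RR^\times)^2(1+\PP^k)\qquad (k\geq 1)
$$
and certain representations $I(\triv,u,\ell)$ of $\K'$, whose definition is recalled in \eqref{E:defI}. Our purpose is to give a simpler proof of their main theorem.

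\begin{thm}[{\cite[Theorem 1.1 and \S7]{KN}}]\label{T:main}
Suppose $p=2$, with $\car(F)\in\{0,2\}$. For $\ell\geq1$ and $u\in\RR^\times$, the representation $I(\triv,u,\ell)$ is irreducible of depth $\ell$, and $I(\triv,u,\ell)\cong I(\triv,u',\ell)$ if and only if $u$ and $u'$ have the same image in $\cS_{\lceil\ell/2\rceil}$. The irreducible depth-zero supercuspidal representations of $G'$ satisfy
\begin{align*}
\Res_{\K'}\pi_0(\sigma)&\cong\sigma\oplus\bigoplus_{\ell\in2\Z_{>0}}\ \bigoplus_{u\in\cS_{\ell/2}}I(\triv,u,\ell),\\
\Res_{\K'}\pi_1(\sigma)&\cong\bigoplus_{\ell\in1+2\Z_{\geq0}}\ \bigoplus_{u\in\cS_{(\ell+1)/2}}I(\triv,u,\ell).
\end{align*}
\end{thm}

As in \cite{Han,Nev13,KN}, the first step is to split the restriction into Mackey components $\sigma(\ell)$. We then consider the space $V_\ell$ of functions on $\Pone(\RR/\PP^{\ell+1})$ that are orthogonal to those coming from $\Pone(\RR/\PP^{\ell})$. If $\ell/2<n\leq\ell$, the stabilizer of the disc $\PP^n$ acts on that disc by maps that are affine modulo $\PP^{\ell+1}$. It therefore permutes the additive characters of the disc up to scalars, multiplying their frequencies by squares. So each such $n$ gives an expression for $V_\ell$ as a sum of representations induced from characters. The largest $n$ gives $\sigma(\ell)$, and the smallest gives $\bigoplus_u I(\triv,u,\ell)$. Finally, a function that transforms by the character defining $I(\triv,u,\ell)$ must vanish off one disc. This proves irreducibility and inequivalence together.

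The proof in \cite{KN} goes through $\Gl(2,\RR)$. It uses Hansen's irreducibility theorem, constructs a second family of representations of $\Gl(2,\RR)$, and matches the two families by a character computation before restricting to $\K'$. Irreducibility is proved there by examining the double cosets of the inducing subgroups in both groups, with the help of the solutions of $a^2\equiv1$ modulo $\PP^k$. None of these steps is needed here, nor is the separate computation of $\dim\End_{\K'}\sigma(\ell)$ in \cite[\S5]{KN}. The only fact about squares in our proof of Theorem~\ref{T:main} is that squaring is bijective on the residue field.

Several of the ideas have antecedents. That supercuspidal and principal series representations share their components of large depth goes back to Silberger \cite{Sil} for $\mathrm{PGL}(2)$ and Casselman \cite{Cas} for $\Gl(2)$. For odd $p$, Nevins established such comparisons for $\Sl(2)$ and for more general groups \cite{NevPat,Nev14}, and the spaces $V_\ell$ are the layers of the filtration she used in \cite{Nev05}. Our basis functions are of the kind used by Kozyrev as $p$-adic wavelets \cite{Koz}, and resemble the localized vectors of Nelson \cite{Nel}. The matrix in Lemma~\ref{L:unique} plays the part of the unipotent elements that exclude double cosets in \cite[\S7.2]{KN}. General results on representations of $\K'$ that cover $p=2$ include the constructions of Nobs--Wolfart \cite{NW} and Hassain--Singla \cite{HS}, and the multiplicity one theorem of Patel--Singla \cite{PS}. We do not use them.

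Section~\ref{S:notation} fixes notation, and Section~\ref{S:mackey} states the standard results we quote and derives the Mackey decomposition. Theorem~\ref{T:main} is proved in Section~\ref{S:line}. In Section~\ref{S:app} we deduce the two local expansions of \cite[Theorems 1.2 and 1.3]{KN} for $p=2$.

\section{Notation and background}\label{S:notation}

\subsection{The field}
From now on $p=2$. Let $\varpi$ be a uniformizer, with $\val(\varpi)=1$, and let $\ff=\RR/\PP$ have $q$ elements. Squaring is a bijection of $\ff^\times$, so $\cS_1$ is trivial. Let $\psi$ be an additive character of $F$ that is trivial on $\PP$ but not on $\RR$.

\subsection{Groups and representations}
Representations are smooth and complex. We put ${}^gH=gHg^{-1}$ and ${}^g\rho(h)=\rho(g^{-1}hg)$. Let $\K'_n$ be the kernel of reduction modulo $\PP^n$ on $\K'$. The \emph{depth} of an irreducible representation of $\K'$ is the least $\ell\geq0$ for which it is trivial on $\K'_{\ell+1}$. As $\K'_{\ell+1}$ is normal, this is also the least $\ell$ for which it has a nonzero $\K'_{\ell+1}$-fixed vector.

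We repeatedly use the usual description of induced representations. If a representation of $H$ is a finite direct sum of subspaces that $H$ permutes transitively, and $W$ is one of them, with stabilizer $L$, then the representation is isomorphic to $\Ind_L^HW$.

\subsection{Specific notation}
The entries of $g\in\K'$ are always written $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$. For $n\geq0$ set
$$
g_n=\diag(\varpi^n,1),\qquad B'_n=\{g\in\K'\mid b\in\PP^n\}.
$$
Given $\ell\geq1$, put $m=\lceil\ell/2\rceil$ and $m'=\lfloor\ell/2\rfloor+1$. Then $m+m'=\ell+1$ and $1\leq m\leq m'\leq\ell$. For $u\in\RR^\times$ define a function on $B'_1$, where $a$ is a unit, by
$$
\eta_u(g)=\psi(u\varpi^{-\ell}b/a).
$$
The representations of \cite[\S7.2]{KN} are
\begin{equation}\label{E:defI}
I(\triv,u,\ell)=\Ind_{\Gamma(\ell)'}^{\K'}\eta_u,\qquad\text{where}\quad
\Gamma(\ell)'=\{g\in\K'\mid b\in\PP^{m'},\ a-d\in\PP^m\}.
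\end{equation}
Since $ad\equiv1$ modulo $\PP^m$ on $B'_{m'}$, the condition $a-d\in\PP^m$ may be replaced by $a^2\in1+\PP^m$. That $\Gamma(\ell)'$ is a group and $\eta_u$ a character of it will follow from Proposition~\ref{P:disc}. On $\K'_{m'}$ this character is $g\mapsto\psi(\Tr(X_{u\varpi^{-\ell}}(g-I)))$, where $X_v=\left[\begin{smallmatrix}0&0\\v&0\end{smallmatrix}\right]$, which is how it is attached to a nilpotent orbit.

\section{Depth-zero supercuspidal representations and their Mackey components}\label{S:mackey}

We quote four standard results.
\begin{enumerate}
\item[(A)] Let $\mathsf{B}$ be the upper triangular subgroup of $\Sl(2,\ff)$ and $\mathsf{N}\cong\ff$ its unipotent radical. An irreducible representation $\sigma$ of $\Sl(2,\ff)$ is \emph{cuspidal} if $\sigma^{\mathsf N}=0$. For even $q$, every such $\sigma$ has degree $q-1$ \cite[Ch.~15]{DM}. We write $\sigma$ also for its inflation to $\K'$.
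\item[(B)] The irreducible depth-zero supercuspidal representations of $G'$ are the representations $\pi_i(\sigma)=\cInd_{{}^{g_i}\K'}^{G'}{}^{g_i}\sigma$, with $i\in\{0,1\}$ and $\sigma$ as in (A) \cite[Propositions 6.6 and 6.8]{MP}.
\item[(C)] (Cartan decomposition.) For $i\in\{0,1\}$, the matrices $t_j=\diag(\varpi^j,\varpi^{-j})$ with $j\geq0$ form a set of representatives for $\K'\backslash G'/{}^{g_i}\K'$; see \cite[Ch.~II, \S1]{Ser}.
\item[(D)] (Mackey's formula.) If $H\subset G'$ is a compact open subgroup and $\cInd_H^{G'}\rho$ is admissible, its restriction to $\K'$ is $\bigoplus_{t\in\K'\backslash G'/H}\Ind_{\K'\cap{}^tH}^{\K'}{}^t\rho$ \cite{Kut}.
\end{enumerate}

For $\ell\geq1$, let $N_\ell=\{g\in B'_\ell\mid a\in1+\PP\}$, and define $\theta_\ell(g)=\psi(\varpi^{-\ell}b)$ for $g\in N_\ell$.

\begin{lem}\label{L:mackey}
We have $\Res_{\K'}\pi_i(\sigma)\cong\bigoplus_{\ell\in i+2\Z_{\geq0}}\sigma(\ell)$, where $\sigma(0)=\sigma$ and $\sigma(\ell)=\Ind_{N_\ell}^{\K'}\theta_\ell$ for $\ell\geq1$.
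\end{lem}

\begin{proof}
The matrix $t_jg_i$ is a scalar multiple of $g_\ell$, where $\ell=2j+i$, and $\K'\cap{}^{g_\ell}\K'=B'_\ell$. By (C) and (D), the restriction is the sum over these $\ell$ of $\Ind_{B'_\ell}^{\K'}{}^{g_\ell}\sigma$. For $\ell=0$ this is $\sigma$. For $\ell\geq1$, the group $B'_\ell$ acts in ${}^{g_\ell}\sigma$ through the surjection
$$
B'_\ell\to\mathsf{B},\qquad g\mapsto g_\ell^{-1}gg_\ell\equiv\begin{bmatrix}a&\varpi^{-\ell}b\\0&d\end{bmatrix}\pmod\PP.
$$
The pair $(\mathsf N,\psi)$ pulls back to $(N_\ell,\theta_\ell)$, so it suffices to show that $\Res_{\mathsf B}\sigma\cong\Ind_{\mathsf N}^{\mathsf B}\psi$.

Conjugation by $\diag(a,a^{-1})$ multiplies $\mathsf N$ by $a^2$. Hence $\mathsf B/\mathsf N$ permutes the $q-1$ nontrivial characters of $\mathsf N$ simply transitively. One of them occurs in $\sigma$, so all do. By (A), $\sigma$ is the direct sum of one line for each, which is the claim.
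\end{proof}

\section{Constructing representations from the projective line}\label{S:line}

Regard $\Pone(F)=\Pone(\RR)$ as the set of lines of row vectors. The group $\K'$ acts on it transitively on the right, and so acts on functions by $(gf)(z)=f(zg)$. For $n\geq1$, a \emph{disc of level $n$} is a fibre of $\Pone(\RR)\to\Pone(\RR/\PP^n)$. These discs are permuted transitively by $\K'$. The one containing $[1:0]$ is
$$
D_n=\{[1:x]\mid x\in\PP^n\},
$$
and its stabilizer is $B'_n$. Fix $\ell\geq1$.

\begin{dfn}
Let $V_\ell$ be the representation of $\K'$ on the functions $\Pone(\RR/\PP^{\ell+1})\to\C$ whose sum over each fibre of the map to $\Pone(\RR/\PP^\ell)$ is zero. We view its elements as functions on $\Pone(F)$.
\end{dfn}

\subsection{Fourier analysis on a disc}

\begin{prop}\label{P:disc}
Let $n$ be an integer with $\ell/2<n\leq\ell$, and put $k=\ell+1-n$. Then $H_n=\{g\in B'_n\mid a^2\in1+\PP^k\}$ is a group, each $\eta_u$ is a character of $H_n$, and
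$$
V_\ell\cong\bigoplus_{u\in\cS_k}\Ind_{H_n}^{\K'}\eta_u.
$$
Up to isomorphism, each summand depends only on the class of $u$ in $\cS_k$.
\end{prop}

\begin{proof}
As $n\leq\ell$, the space $V_\ell$ is the direct sum of its subspaces of functions supported on the various discs of level $n$. Thus $V_\ell\cong\Ind_{B'_n}^{\K'}W$, where $W$ is the subspace supported on $D_n$.

In the coordinate $x$, the space $W$ consists of the functions on $\PP^n/\PP^{\ell+1}$ with sum zero on every coset of $\PP^\ell$. The characters of this group that are nontrivial on $\PP^\ell$ therefore form a basis of $W$. They are
$$
\phi_u(x)=\psi(u\varpi^{-\ell}x),\qquad u\in(\RR/\PP^k)^\times.
$$
An element $g\in B'_n$ sends the point with coordinate $x\in\PP^n$ to the point with coordinate
$$
\frac{b+dx}{a+cx}=\frac ba+\frac{x}{a(a+cx)}\equiv\frac ba+\frac{x}{a^2}\pmod{\PP^{\ell+1}},
$$
because $ad-bc=1$ and $x^2\in\PP^{2n}\subseteq\PP^{\ell+1}$. Consequently
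\begin{equation}\label{E:key}
g\phi_u=\eta_u(g)\,\phi_{u/a^2}\qquad(g\in B'_n).
\end{equation}
So $B'_n$ permutes the lines $\C\phi_u$. Since $a$ takes every value in $\RR^\times$, the orbits are indexed by $\cS_k$. The stabilizer of $\C\phi_u$ is $H_n$, which acts on this line by $\eta_u$. Hence the sum of the lines in the orbit of $\C\phi_u$ is isomorphic to $\Ind_{H_n}^{B'_n}\eta_u$. Induction in stages finishes the proof.
\end{proof}

\begin{cor}\label{C:two}
We have $\sigma(\ell)\cong V_\ell\cong\bigoplus_{u\in\cS_m}I(\triv,u,\ell)$.
\end{cor}

\begin{proof}
For $n=\ell$ we have $k=1$, so $\cS_k$ is trivial, $H_n=N_\ell$, and $\eta_1=\theta_\ell$ on this group. For $n=m'$ we have $k=m$ and $H_n=\Gamma(\ell)'$.
\end{proof}

\subsection{Irreducibility, and the branching rules}

\begin{lem}\label{L:unique}
For each $u\in\RR^\times$ we have $\dim\Hom_{\Gamma(\ell)'}(\eta_u,V_\ell)\leq1$.
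\end{lem}

\begin{proof}
Suppose $f(zh)=\eta_u(h)f(z)$ for all $z\in\Pone(F)$ and $h\in\Gamma(\ell)'$. The matrices $\left[\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right]$ with $x\in\PP^{m'}$ lie in $\Gamma(\ell)'$, so the value $f([1:0])$ determines $f$ on $D_{m'}$. It remains to show that $f$ vanishes elsewhere.

A point outside $D_{m'}$ has the form $z=[s:1]$ with $\val(s)\geq-\ell/2$, where $s=0$ is allowed. Choose $y\in\PP^\ell$ with $\psi(u\varpi^{-\ell}y)\neq1$, and let
$$
h=\begin{bmatrix}1+ys&y\\-ys^2&1-ys\end{bmatrix}.
$$
This matrix has determinant one and fixes the row vector $(s,1)$. We have $ys^2\in\RR$, $ys\in\PP^m\subseteq\PP$ and $y\in\PP^{m'}$. Hence $h\in\Gamma(\ell)'$ and $\eta_u(h)=\psi(u\varpi^{-\ell}y)\neq1$. Now $f(z)=f(zh)=\eta_u(h)f(z)$ forces $f(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:disc}, the isomorphism class of $I(\triv,u,\ell)$ depends only on $\ell$ and the image of $u$ in $\cS_m$. The two decompositions follow from Lemma~\ref{L:mackey} and Corollary~\ref{C:two}. By that corollary, Frobenius reciprocity and Lemma~\ref{L:unique},
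$$
\sum_{u'\in\cS_m}\dim\Hom_{\K'}\bigl(I(\triv,u,\ell),I(\triv,u',\ell)\bigr)=\dim\Hom_{\Gamma(\ell)'}(\eta_u,V_\ell)\leq1.
$$
The term indexed by the class of $u$ is at least $1$. So it equals $1$ and the other terms vanish. That is, the $I(\triv,u,\ell)$ with $u\in\cS_m$ are irreducible and pairwise inequivalent. They have depth $\ell$ because $\K'_{\ell+1}$ acts trivially on $V_\ell$, whereas $\eta_u$ is nontrivial on $\K'_\ell\subseteq\Gamma(\ell)'$.
\end{proof}

\section{Some applications}\label{S:app}

The valuation of $2$ enters only when one counts the components. Put $e=\val(2)$, with $e=\infty$ if $\car(F)=2$.

\subsection{The number and degree of the components}
We include a proof of the following well-known count.

\begin{lem}\label{L:count}
We have $|\cS_k|=q^{\lfloor k/2\rfloor}$ if $k\leq2e$, and $|\cS_k|=2q^e$ if $k>2e$.
\end{lem}

\begin{proof}
The kernel and cokernel of squaring on $(\RR/\PP^k)^\times$ have the same order. Writing a square root of $1$ as $1+x$, we must count the $x\in\RR/\PP^k$ with $\val(x(x+2))\geq k$. This valuation is $2\val(x)$ if $\val(x)<e$, and is at least $2e$ otherwise. So for $k\leq2e$ the condition is $\val(x)\geq k/2$. For $k>2e$, one of the two factors must have valuation greater than $e$, and then the other has valuation $e$. The solutions thus form the two disjoint sets $\PP^{k-e}$ and $-2+\PP^{k-e}$.
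\end{proof}

Hence $\dim\End_{\K'}\sigma(\ell)=|\cS_m|$ equals $q^{\lfloor(\ell+1)/4\rfloor}$ for $1\leq\ell\leq4e$, and $2q^e$ for $\ell>4e$, as found in \cite[\S5]{KN}. The $I(\triv,u,\ell)$ are induced from characters of one subgroup, so their common degree is $\dim V_\ell/|\cS_m|=q^{\ell-1}(q^2-1)/|\cS_m|$.

\subsection{Local expansions}
As in \cite[\S8.2]{KN}, both expansions are obtained by regrouping the terms of Theorem~\ref{T:main}. For $\ell\geq1$ and $u\in\cS_{\lceil\ell/2\rceil}$, let $\tau_{\triv,u,\ell}$ be the direct sum of the $I(\triv,u',\ell')$ over all $\ell'\in\ell+2\Z_{\geq0}$ and all $u'\in\cS_{\lceil\ell'/2\rceil}$ that map to $u$.

\begin{cor}
If $\pi=\pi_i(\sigma)$ and $\ell\in i+2\Z$ is positive, then
$$
\Res_{\K'}\pi\cong\pi^{\K'_\ell}\oplus\bigoplus_{u\in\cS_{\lceil\ell/2\rceil}}\tau_{\triv,u,\ell}.
$$
There are $2q^e$ terms $\tau_{\triv,u,\ell}$ when $\ell>4e$, and their number tends to infinity with $\ell$ when $\car(F)=2$.
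\end{cor}

\begin{proof}
The components of depth less than $\ell$ make up $\pi^{\K'_\ell}$. Sort the other components $I(\triv,u',\ell')$ by the image of $u'$ in $\cS_{\lceil\ell/2\rceil}$, and apply Lemma~\ref{L:count}.
\end{proof}

Now let $\car(F)=0$. By Hensel's lemma, $\cS:=\RR^\times/(\RR^\times)^2$ equals $\cS_k$ for all $k>2e$. The nonzero nilpotent orbits in $\mathfrak{sl}(2,F)$ are the orbits $\cO_{u\varpi^i}$ of $X_{u\varpi^i}$, for $u\in\cS$ and $i\in\{0,1\}$. Following \cite{KN}, set
$$
\tau(\cO_{u\varpi^i})=\bigoplus_{\ell\geq1,\ \ell\in i+2\Z}I(\triv,u,\ell),\qquad \WF(\pi_i(\sigma))=\{\cO_{u\varpi^i}\mid u\in\cS\}.
$$

\begin{cor}
Let $\car(F)=0$, $\pi=\pi_i(\sigma)$ and $n\geq1$. There is an integer $n_\pi$ such that
$$
\Res_{\K'_n}\pi=n_\pi\triv+\sum_{\cO\in\WF(\pi)}\Res_{\K'_n}\tau(\cO),
$$
in the sense that all irreducible multiplicities agree, if and only if $n\geq4e+1-i$. In particular, $4e+1$ is the least level at which the expansion holds for all depth-zero supercuspidal $\pi$.
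\end{cor}

\begin{proof}
Each component $I(\triv,u,\ell)$ of $\pi$ occurs in $\bigoplus_{\cO\in\WF(\pi)}\tau(\cO)$ with multiplicity $|\cS|/|\cS_{\lceil\ell/2\rceil}|$, and nothing else occurs. By Lemma~\ref{L:count}, this multiplicity is $1$ exactly when $\ell>4e$. So the sum consists of the positive-depth part of $\Res_{\K'}\pi$ together with a finite-dimensional representation $E$, the largest depth of whose components is $4e-i$. All multiplicities for $\K'_n$ are finite, and $\sigma$ is trivial on $\K'_n$. The expansion therefore holds if and only if $E$ is trivial on $\K'_n$, that is, if and only if $n>4e-i$. In that case $n_\pi=(1-i)(q-1)-\dim E$.
\end{proof}

For $F=\mathbb{Q}_2$ we have $E\cong V_2^{\oplus3}\oplus V_4$ when $i=0$, and $E\cong V_1^{\oplus3}\oplus V_3$ when $i=1$. This gives $n_\pi=-41$ and $n_\pi=-21$ respectively, in agreement with \cite[\S8.3]{KN}.

\begin{thebibliography}{99}

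\bibitem{Cas} W.~Casselman, \emph{The restriction of a representation of $\mathrm{GL}_2(k)$ to $\mathrm{GL}_2(\mathfrak{o})$}, Math. Ann. \textbf{206} (1973), 311--318.

\bibitem{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, London Math. Soc. Student Texts 21, Cambridge University Press, 1991.

\bibitem{Han} K.~Hansen, \emph{Restriction to $\mathrm{GL}_2(\mathcal{O})$ of supercuspidal representations of $\mathrm{GL}_2(F)$}, Pacific J. Math. \textbf{130} (1987), 327--349.

\bibitem{HS} M.~Hassain and P.~Singla, \emph{Representation growth of compact special linear groups of degree two}, arXiv:1807.06570.

\bibitem{KN} Z.~Karaganis and M.~Nevins, \emph{Branching rules for irreducible depth-zero supercuspidal representations of $\mathrm{SL}(2,F)$, when $F$ has residual characteristic $2$}, arXiv:2509.01843.

\bibitem{Koz} S.~V. Kozyrev, \emph{Wavelet theory as $p$-adic spectral analysis}, Izv. Math. \textbf{66} (2002), 367--376.

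\bibitem{Kut} P.~C. Kutzko, \emph{Mackey's theorem for nonunitary representations}, Proc. Amer. Math. Soc. \textbf{64} (1977), 173--175.

\bibitem{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem{Nel} P.~D. Nelson, \emph{Microlocal lifts and quantum unique ergodicity on $\mathrm{GL}_2(\mathbb{Q}_p)$}, Algebra Number Theory \textbf{12} (2018), 2033--2064.

\bibitem{Nev05} M.~Nevins, \emph{Branching rules for principal series representations of $\mathrm{SL}(2)$ over a $p$-adic field}, Canad. J. Math. \textbf{57} (2005), 648--672.

\bibitem{NevPat} M.~Nevins, \emph{Patterns in branching rules for irreducible representations of $\mathrm{SL}_2(k)$, for $k$ a $p$-adic field}, arXiv:1206.0670.

\bibitem{Nev13} M.~Nevins, \emph{Branching rules for supercuspidal representations of $\mathrm{SL}_2(k)$}, arXiv:1206.0672.

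\bibitem{Nev14} M.~Nevins, \emph{On branching rules of depth-zero representations}, arXiv:1302.5618.

\bibitem{NW} A.~Nobs and J.~Wolfart, \emph{Die irreduziblen Darstellungen der Gruppen $\mathrm{SL}_2(\mathbb{Z}_p)$, insbesondere $\mathrm{SL}_2(\mathbb{Z}_2)$. II}, Comment. Math. Helv. \textbf{51} (1976), 491--526.

\bibitem{PS} S.~P. Patel and P.~Singla, \emph{A multiplicity one theorem for groups of type $A_n$ over discrete valuation rings}, arXiv:1809.08743.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sha} J.~A. Shalika, \emph{Representation of the two by two unimodular group over local fields}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins University Press, 2004, 1--38.

\bibitem{Sil} A.~J. Silberger, \emph{$\mathrm{PGL}_2$ over the $p$-adics}, Lecture Notes in Math. 166, Springer, 1970.

\end{thebibliography}

\end{document}
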